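\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}[2]{\mathcal{M}_{{#1},{#2}}}
\newcommand{\Mbar}[2]{\overline{\mathcal{M}}_{{#1},{#2}}}
\newcommand{\Eff}{\overline{\mathrm{Eff}}^1}
\newcommand{\Nef}{\overline{\mathrm{Nef}}_1}
\newcommand{\En}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Non-semialgebraic effective cones of moduli spaces of pointed curves}
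\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the pseudoeffective cone of divisors of $\Mbar{g}{n}$ is not semialgebraic for any $g\geq 2$ and $n\geq 2$. For $n=2$ the boundary of the cone contains a conic of theta classes. We determine the order of contact of the cone with the direction $-\delta_0$ at these classes, and find that it distinguishes the rational points of the conic from the irrational ones.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The pseudoeffective cone of a projective variety records which line bundles asymptotically have sections. When it is not polyhedral one can still hope for a finite description. On an abelian variety, for instance, the cone may be round, but it is always \emph{semialgebraic}, that is, a finite union of sets cut out by finitely many polynomial inequalities. We show that no such description exists for the moduli space of stable curves of genus at least two once two points are marked. We work over $\mathbb C$.

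\subsection{History}
Chen and Coskun~\cite{CC} found infinitely many rigid extremal divisors on $\Mbar{1}{n}$ for $n\geq3$, and Mullane~\cite{M1} did the same on $\Mbar{g}{n}$ for $g\geq2$ and $n\geq g+1$. In genus zero, non-polyhedrality for $n\geq 10$ is due to Castravet, Laface, Tevelev and Ugaglia~\cite{CLTU}. For recent work on $\Mbar{0}{7}$ see~\cite{Braun}, and for cycles of higher codimension see~\cite{Choi}. On the other side, Rulla~\cite{Rulla} showed that the cones of $\Mbar{2}{1}$ and $\overline{\mathcal M}_3$ are polyhedral.

The closest earlier result is Mullane's theorem~\cite{M2} that $\Eff(\Mbar{g}{n})$ is not polyhedral for $g\geq2$ and $n\geq2$. Its proof exhibits one ray at which the dual cone is not polyhedral. A circular cone has such rays, so this leaves room for a semialgebraic description. Infinitely many divisors with negative covering curves do exclude one, because they span infinitely many isolated extremal rays, but the construction of~\cite{M1} needs $n\geq g+1$. The new cases of our main result are therefore $2\leq n\leq g$.

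\subsection{Main results}
For $a=(a_1,a_2)\in\ZZ^2$, the divisor $\sum a_i((2g-2)p_i-K_C)$ defines a section $\sigma_a$ of the universal Jacobian. Pulling back twice the theta divisor gives a class $T_a$ on $\Mbar{g}{2}$, written out in~\eqref{eq:T}. It is quadratic in $a$, so it is defined for $a\in\RR^2$, and it lies on the boundary of the pseudoeffective cone (Lemma~\ref{lem:curves}). For $\alpha\in\RR$ and $t\geq1$ put
$$\gamma_\alpha(t):=\sup\left\{K\ \big|\ t^2T_{(1,\alpha)}+\lambda-K\delta_0\in\Eff(\Mbar{g}{2})\right\}.$$
Call $\alpha$ \emph{admissible} if $\alpha\neq\pm1$, and in addition $\alpha\ne0$ when $g=2$. If $\alpha$ is rational, set $\rho=1$ and $\TT_\alpha=[1,\infty)$. If $\alpha$ is irrational, set $\rho=2$ and
$$\TT_\alpha:=\left\{t\geq1\ \big|\ t|m_1+m_2\alpha|+|m_2|\geq t^{1/(2g+2)}\text{ for all }(m_1,m_2)\in\ZZ^2\setminus\{0\}\right\}.$$
This set is unbounded: if $\sqrt t$ is the denominator of a convergent of $\alpha$, the left side is at least $\sqrt t/2$. It contains all large $t$ whenever $|m_1+m_2\alpha|<|m_2|^{-2g-1}$ has only finitely many solutions with $m_2\neq 0$, which is the case for almost every $\alpha$.

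\begin{restatable}{thm}{Lower}\label{thm:lower}
Let $g\geq2$ and let $\alpha$ be admissible. There is $c>0$ such that for all large $t\in\TT_\alpha$,
$$\gamma_\alpha(t)\geq c\,t^{2/(2g+\rho)}.$$
\end{restatable}

\begin{restatable}{thm}{Upper}\label{thm:upper}
Let $g\geq2$ and let $\alpha$ be admissible. There is $C>0$ such that for all large $t\in\TT_\alpha$,
$$\gamma_\alpha(t)\leq C\,t^{2/(2g+\rho)}.$$
\end{restatable}

The exponent is thus $2/(2g+1)$ for rational $\alpha$ and $2/(2g+2)$ for irrational $\alpha$. The rational numbers can therefore be read off from the cone, which gives our main result.

\begin{restatable}{cor}{Main}\label{cor:main}
For $g\geq2$ and $n\geq2$, neither $\Eff(\Mbar{g}{n})$ nor its dual $\Nef(\Mbar{g}{n})$ is semialgebraic. Neither is definable in any o-minimal expansion of the real field.
\end{restatable}

For $g=2$ the range $n\geq2$ is optimal by~\cite{Rulla}. For $g\geq3$, the case $\alpha=0$ gives the exact order $t^{2/(2g+1)}$ of the corresponding function on $\Mbar{g}{1}$. A single fractional exponent is compatible with semialgebraicity, and we do not decide whether the cones with $n\leq1$ are semialgebraic in general.

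Here is an outline of the two proofs.

\subsection{Proof of Theorem~\ref{thm:lower}}
There are $N=(2k)^g$ theta functions of level $2k$, and their average order of vanishing along $\Delta_0$ is about $k/12$. We evaluate them at the sections $\sigma_j$, where $j$ runs through the lattice points of a segment ($\rho=1$) or a thin ellipse ($\rho=2$) in the direction $(1,\alpha)$, and form the Gram determinant. The class $t^2T_{(1,\alpha)}+\lambda$ allows about $tk^{-\rho/2}$ such points. Poisson summation shows that the determinant is non-zero once this number is a large multiple of $N$, so we may take $k\asymp t^{2/(2g+\rho)}$.

The idea of playing many multiples of a point against degeneration comes from the height bounds of Hindry--Silverman~\cite{HS} and David~\cite{David}. For vanishing orders of Jacobi forms of degree one, see~\cite{LW}.

\subsection{Proof of Theorem~\ref{thm:upper}}
We intersect a given effective divisor with powers of the positive current defined by the same determinant. The curvature of the canonical metric on $T_a$ has rank at most $g$, so the total should be $O(t^{2g})$, while each unit of vanishing along $\Delta_0$ contributes at least a constant times $t^{2g}/k$.

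The obstacle is that the canonical metric has singularities in codimension two, of the kind studied in~\cite{BHJ,BBHJ}. In \S\ref{sec:koecher} we prove a Koecher principle: every effective divisor in the relevant classes is at least as singular as this metric, up to an error independent of $t$.

\section{Intersection theory of theta classes on $\Mbar{g}{n}$}\label{sec:theta}
We collect the facts about theta classes that we need, and then construct a family of nef curves. Classes are taken on the stack with real coefficients. We write $\Delta_0$ for the divisor of curves with a non-separating node and $\delta_0$ for its class. The other boundary divisors are $\Delta_Z$, with class $\delta_Z$, where $Z=(i:S)$ records the genus and markings on one side of the node.

\subsection{Theta classes}
Let $2g-2+n>0$. A \emph{weight} is a real vector $\mu=(\mu_0;\mu_1,\dots,\mu_n)$ with $\sum_{i\geq1}\mu_i=(2g-2+n)\mu_0$. We identify it with the degree zero divisor $\sum(\mu_i-\mu_0)p_i-\mu_0K_C$. Set
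\begin{equation}\label{eq:T}
P_\mu=\sum_{i=1}^n\mu_i^2\psi_i-\mu_0^2\kappa_1,\qquad T_\mu=P_\mu-\sum_Z\mu_Z^2\delta_Z,\qquad \mu_{(i:S)}=\sum_{j\in S}\mu_j-(2i-1+|S|)\mu_0 .
\end{equation}
Here $\kappa_1$ is the Arbarello--Cornalba class, which is additive under gluing maps. Equivalently $T_\mu=-\pi_*(L_\mu^2)$, where $L_\mu$ is the above divisor on the universal curve, twisted to have degree zero on each side of every separating node. In particular $T_\mu=0$ in genus $0$, and in genus $1$ it depends only on $\mu$ modulo $(1;1,\dots,1)$. Let $W_{g,n}$ be this quotient if $g=1$, and the space of all weights if $g\geq2$.

Let $L=2\Theta$ on the universal abelian variety, trivialised along the zero section. For integral $\mu$, the restriction of $T_\mu$ to curves of compact type is the pullback of $L$ by the section $\mu$~\cite{Hain}. Since $L^{g+1}=0$ in the rational Chow ring~\cite{DM} and $\lambda_g$ vanishes on $\Delta_0$, we have for every weight
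\begin{equation}\label{eq:vanish}
\lambda_gT_\mu^{g+1}=0.
\end{equation}
For $g\geq 2$ and $a\in\RR^n$, a subscript $a$ stands for the weight $\sum a_i((2g-2)p_i-K_C)$.

\subsection{Canonical metrics}
We put $\ee(x)=e^{2\pi ix}$ and normalise $dd^c$ by $dd^c\log|f|^2=[\operatorname{div}f]$. A metric $|\cdot|^2e^{-\varphi}$ has \emph{potential} $\varphi$. For a period matrix $\tau$ let
$$Y=\im\tau,\qquad H(z)=4\pi\,(\im z)^{\mathsf T}Y^{-1}\im z .$$
If $z_\mu\in\mathbb C^g$ is a local Abel--Jacobi lift, chosen linearly in $\mu$, the canonical metric on $T_\mu$ has curvature
$$\omega_\mu=dd^cH(z_\mu).$$
This is a real-analytic semipositive form on the locus of compact type. Writing $z_\mu=x+\tau y$ with $x,y$ real, it is a positive definite Hermitian form in the $g$ covectors $dz_\mu-(d\tau)y$. Hence $\omega_\mu^{g+1}=0$ there.

By a \emph{chart} we mean a small versal deformation of a stable curve, with node parameters $q_e$, on which the $A$-cycles are chosen so that their span contains the vanishing cycles. On a chart $Y$ is bounded below by a positive definite matrix, and the wedge of the normalised differentials generates $\lambda$.

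Let $\Gamma$ be a stable graph with edge lengths $\ell=(\ell_e)$, $\ell_e\geq0$. A \emph{flow} for $\mu$ assigns opposite numbers $\pm\mu_e$ to the two halves of each edge, so that together with $\mu_0$ and the $\mu_i$ on the legs they form a weight at every vertex. The \emph{energy} is
$$\En_\mu(\ell)=\min_{\text{flows}}\ \sum_e\ell_e\mu_e^2 .$$
If all $\ell_e>0$, the minimising flow is unique and is characterised by $\sum\pm\ell_e\mu_e=0$ around every cycle. In this case $\partial\En_\mu/\partial\ell_e=\mu_e^2$. The minimising flow has no directed cycle, so $|\mu_e|=O(|\mu|)$ uniformly in $\ell$. In particular $\En_\mu$ is continuous on the closed orthant. It is compatible with contracting edges of length zero.

\begin{prop}[\cite{BHJ,HJ}]\label{prop:asym}
On a chart at a curve with dual graph $\Gamma$, the canonical metric, regarded as a singular metric on $P_\mu$, has potential $-\En_\mu(\ell)+O(1)$, where $\ell_e=-\log|q_e|^2$.
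\end{prop}

Indeed, for integral $\mu$, \cite[Theorem 1.1]{BHJ} shows that the potential is a homogeneous rational function of $\ell$ up to a bounded error. On test curves, \cite[Theorem 2.2]{HJ} identifies this function with the vertical correction term in the N\'eron pairing, which is the energy. Both sides are quadratic in $\mu$, so the statement holds for real $\mu$.

The flow through a bridge of type $Z$ is $\pm\mu_Z$. So the potential on $T_\mu$ is bounded above on every chart, and is bounded at the general point of each boundary divisor. Thus $\omega_\mu$ extends to a closed positive current in the class $T_\mu$ with no mass on the boundary, and $T_\mu$ is pseudoeffective.

\begin{lem}\label{lem:big}
If $g\geq2$, $n\in\{1,2\}$ and all $a_i\neq0$, then $T_a+\varepsilon\lambda$ is big for every $\varepsilon>0$.
\end{lem}
\begin{proof}
On a general fibre $C^n$ over $\mathcal M_g$, the form $\omega_a$ is strictly positive wherever the $p_i$ are linearly independent in canonical space. So $T_a$ is big on this fibre. As $\lambda$ is big on $\overline{\mathcal M}_g$, the class $T_a+m\lambda$ is big for large $m$. Now add a multiple of the pseudoeffective class $T_a$.
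\end{proof}

\subsection{Nef curves orthogonal to theta classes}
\begin{lem}\label{lem:curves}
Let $g\geq1$ and $g+n\geq4$, and let $A$ be ample on $\Mbar{g}{n}$. The curve class
$$B_\mu=\lambda_gT_\mu^gA^{g+n-4}$$
is nef and satisfies $B_\mu\cdot T_\mu=0$. If $\mu,\nu\in W_{g,n}$ are linearly independent, then $B_\mu\cdot T_\nu>0$.
\end{lem}
\begin{proof}
Let $\Pi$ be any product of theta classes. We claim that $\lambda_g\Pi A^s\cdot V\geq0$ for every subvariety $V$ of the appropriate dimension. By continuity we may take the weights rational. Since $T_\mu$ has a semipositive metric which is smooth off $\Delta_0$, the stable base locus of $T_\mu+\varepsilon A$ lies in $\Delta_0$ for all rational $\varepsilon>0$. Intersect $V$ successively with general members of multiples of these classes, and discard the components in $\Delta_0$, on which $\lambda_g$ vanishes. What remains is an effective cycle. The Hodge bundle is nef, so letting $\varepsilon\to0$ proves the claim.

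With~\eqref{eq:vanish}, this gives the first assertion. Moreover, every subvariety is a component of a complete intersection of multiples of $A$. So for the second assertion it is enough to find one subvariety on which $\lambda_gT_\mu^gT_\nu$ has positive degree with respect to $A$.

\emph{Genus one.} Here $\lambda_1$ is a positive multiple of a fibre over $\Mbar{1}{1}$, which is birational to a power of an elliptic curve. On it $\omega_\mu$ and $\omega_\nu$ are non-proportional constant forms of rank one, so their product is non-zero.

\emph{Genus two.} The boundary of the Satake compactification has codimension two. So $\lambda_2=\lambda^2/2$ is a positive multiple of the preimage $X$ of a general complete curve in $\overline{\mathcal M}_2\setminus\Delta_0$.

For any $\mu=\sum a_i(2p_i-K_C)\neq0$, the form $\omega_\mu$ has generic rank two on $X$. If two of the $a_i$ are non-zero, this already holds on $C^n$. Otherwise we may take $n=1$ and $a_1=1$. Then $T_\mu=8\psi-\kappa-\delta_1$, where $\kappa=7\lambda$ and $\delta_1=5\lambda$ are pulled back from the base curve, and $T_\mu^2=64\deg\lambda>0$.

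Now choose $i$ such that $p_i$ occurs in $\nu$, and a non-zero $\mu'\in\langle\mu,\nu\rangle$ in which $p_i$ does not occur. The form $\omega_{\mu'}$ is pulled back under forgetting $p_i$, while $\omega_\nu$ is positive on the general fibre of that map. So $\omega_{\mu'}+\omega_\nu$ has generic rank at least three on $X$. It has the same kernel as $\omega_\mu+\omega_\nu$, and hence $\omega_\mu^2\wedge\omega_\nu\not\equiv0$ on $X$.

\emph{Genus $g\geq3$.} Choose $i$ with $\mu_i\neq\mu_0$, and pull back to $\Mbar{g-1}{n}\times\Mbar{1}{2}$, with $p_i$ on the elliptic tail. Then $\lambda_g$ becomes $\lambda_{g-1}\otimes\lambda_1$, and on compact type $T_\mu$ becomes $T_{\mu'}+T_{\mu''}$. Here $\mu'$ is obtained by replacing $\mu_i$ with $\mu_i-2\mu_0$, and $\mu''$ is $\mu_i-\mu_0$ times the difference of $p_i$ and the node. The map $\mu\mapsto\mu'$ is injective, so by induction the term
$$(\lambda_{g-1}T_{\mu'}^{g-1}T_{\nu'})\otimes(\lambda_1T_{\mu''})$$
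has positive degree. All the other terms have non-negative degree by the claim.
\end{proof}

\section{Divisors from theta determinants}\label{sec:det}
In this section we work on $\Mbar{g}{2}$ and prove Theorem~\ref{thm:lower}, together with a curvature estimate that will be used for Theorem~\ref{thm:upper}. Fix an admissible $\alpha$ and put
$$a=(1,\alpha),\qquad a'=(0,1),\qquad h=g-1.$$
The letters $c,C$ denote positive constants independent of $t$. Fix a K\"ahler form $\omega_0$ on the orbifold $\Mbar{g}{2}$ and set
$$\Omega_t=\omega_{ta}+\omega_{(1,0)}+\omega_{(0,1)}+\omega_0 .$$
For closed positive $(1,1)$-currents, write $S\preceq\Omega$ if $S\leq\Omega+dd^cu$ for some integrable function $u$ that is bounded above.

\subsection{The Gram determinant}
Let $V=\RR a$ if $\rho=1$ and $V=\RR^2$ if $\rho=2$, and let $\Lambda=V\cap\ZZ^2$. For an integer $k\geq1$ define
$$B:\RR^\rho\to V,\qquad B\eta=k^{-1/2}(\eta_1ta+\eta_2a').$$
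Here and in the formulas built from $B$, the terms involving $a'$ are omitted when $\rho=1$. Fix a non-zero smooth even function $w\geq0$ supported in the unit ball of $\RR^\rho$. Let $\vec\theta$ be the column vector of the $N=(2k)^g$ functions
$$\theta_{\mathbf r}(z;\tau)=\sum_{\mathbf n\equiv\mathbf r\ (2k)}\ee\left(\mathbf n^{\mathsf T}\tau\mathbf n/4k+\mathbf n\cdot z\right),\qquad \mathbf r\in(\ZZ/2k)^g.$$
Completing the square shows that $|\theta_{\mathbf r}|^2e^{-kH}$ is bounded when $Y$ is bounded below. Put
$$G=\sum_{j\in\Lambda}w(B^{-1}j)\,e^{-kH(z_j)}\,\vec\theta(z_j)\vec\theta(z_j)^*,\qquad \varphi=\frac1N\log\det G .$$

\begin{lem}\label{lem:S}
If $\det G\not\equiv0$, then $S=\omega_{ta}+\omega_{a'}+dd^c\varphi$ is a closed positive current on $\Mbar{g}{2}$ in the class $T_{ta}+T_{a'}+\lambda/2$. Moreover $S\preceq C\Omega_t$, with $C$ independent of $k$ and $t$.
\end{lem}
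\begin{proof}
The $\theta_{\mathbf r}$ are an orthogonal basis of $H^0(\operatorname{Jac}C,L^k)$, with squared norm a constant times $\det Y^{-1/2}$. So, up to a constant, $\det G\cdot\det Y^{N/2}$ is the determinant of the Hermitian form $\sum_jw(B^{-1}j)\|f(\sigma_j)\|^2$ with respect to the $L^2$ norm. This is a well-defined function on $\M{g}{2}$. Hence $\varphi$ is the potential of a singular metric on $\lambda/2$, and it is bounded above on every chart.

If $|B^{-1}j|\leq1$, the matrix $t^2aa^{\mathsf T}+a'a'^{\mathsf T}-kjj^{\mathsf T}$ is positive semidefinite, so $H(z_{ta})+H(z_{a'})-kH(z_j)$ is plurisubharmonic. By the Cauchy--Binet formula, $N(\varphi+H(z_{ta})+H(z_{a'}))$ is therefore the logarithm of a sum of terms $|f|^2e^{\psi}$ with $f$ holomorphic and $\psi$ plurisubharmonic. So $S\geq0$ on the interior, and $S$ extends across the boundary because its potentials are bounded above. For the last assertion, compare $\varphi$ with a fixed smooth metric on $\lambda/2$.
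\end{proof}

\subsection{Coordinates on $\Delta_0$}
Consider an irreducible curve with one node, and let $(C',p_+,p_-)$ be its normalisation. On a chart write
$$\tau=\begin{pmatrix}\tau_0&b^{\mathsf T}\\ b&\tau'\end{pmatrix},\qquad z_j=(z_j^0,z_j')\quad(j\in\RR^2).$$
Then $q=\ee(\tau_0)$ is an equation for $\Delta_0$, and $b,\tau',z_j$ extend holomorphically across it. On $\Delta_0$, the matrix $\tau'$ is the period matrix of $C'$ and $b$ is the Abel--Jacobi image of $p_+-p_-$. The vector $z_j$ is the Abel--Jacobi image of $\sigma_j$ in the generalised Jacobian. Let $Y'$ and $H'$ be defined from $\tau'$, and put
$$\xi_j=\im z_j^0-(\im b)^{\mathsf T}Y'^{-1}\im z_j'.$$
Since $H(z_j)=H'(z_j')+4\pi\xi_j^2/(\im\tau_0-(\im b)^{\mathsf T}Y'^{-1}\im b)$, the function $H(z_j)$ is continuous on the chart and restricts to $H'(z_j')$ on $\Delta_0$.

At a point $o'\in\Delta_0$ of the chart, define real quantities by
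$$b=x_b+\tau'y_b,\qquad z_j'=x_j+\tau'y_j,\qquad x_j^0=\re(z_j^0-y_j\cdot b),\qquad \vartheta_j=(x_j^0,x_j,y_j)\in\RR^{2g-1}.$$
Freezing their values at $o'$, we obtain holomorphic functions on $\Delta_0$,
$$\hat b=b-x_b-\tau'y_b,\qquad \hat z_j=z_j'-x_j-\tau'y_j,\qquad \zeta_j=z_j^0-y_j\cdot b-y_b\cdot\hat z_j-x_j^0 .$$
Their values at $o'$ are $0$, $0$ and $i\xi_j(o')$. We also have the identity $\xi_j=\im\zeta_j-(\im\hat b)^{\mathsf T}Y'^{-1}\im\hat z_j$.

\begin{lem}\label{lem:point}
There is an irreducible one-nodal curve $o\in\Delta_0$ at which $\xi_a=\xi_{a'}=0$ and the $2h+2$ components of $d\hat b,d\hat z_a,d\zeta_a,d\zeta_{a'}$ are linearly independent.
\end{lem}
\begin{proof}
Let $\phi_i$ be the normalised holomorphic differentials on $C'$. Let $\varpi$ be the differential with simple poles of residues $\pm1/2\pi i$ at $p_\pm$ and real periods. It is the $A$-normalised such differential minus $y_b\cdot\phi$. By Rauch's variational formula, the components of $d\hat b$ are a fixed non-zero multiple of the quadratic differentials $\phi_i\varpi$. So they are always independent.

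We use the subscripts $1,2$ for the standard basis of $\RR^2$, and restrict to three nested loci.

Let $\mathcal H$ be the locus where $C'$ is a double cover $X:C'\to\mathbb P^1$ with $\operatorname{div}X=2p_+-2p_-$. Let $r_1,\dots,r_{2h}$ be the other ramification points. Along $\mathcal H$ we have $\hat b=0$ and $\varpi=d\log X/4\pi i$, and $\sum r_l$ is a canonical divisor of the nodal curve. Also $\zeta_i$ differs from $z_i^0-y_b\cdot z_i'$, which is an integral of $\varpi$, by a real constant. Hence, up to a constant of modulus one,
\begin{equation}\label{eq:zeta}
\ee(2\zeta_i)=X(p_i)^{2h}\Big/\prod_lX(r_l)\qquad\text{on }\mathcal H .
\end{equation}

Let $\mathcal H'\subset\mathcal H$ be the locus where $p_1$ and $p_2$ are conjugate. There $d\zeta_1=d\zeta_2$, and both $z_1'$ and $-z_2'$ represent $h(p_1-p_2)$ modulo $2$-torsion. By the first paragraph applied to $p_1-p_2$, the components of $d\hat z_a$ on $\mathcal H'$ are $1-\alpha$ times the restrictions of $h$ independent quadratic differentials on $(C',p_1,p_2)$. These are invariant under the hyperelliptic involution, so they remain independent on the deformations preserving it. Thus $d\hat z_a$ has rank $h$ on $\mathcal H'$.

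Finally, for small $s$ consider the family in $\mathcal H'$ given by
$$C':\ \mathsf y^2=(\mathsf x^g+s)^2-1,\qquad p_\pm=(\mathsf x_\pm,0),\qquad \mathsf x_\pm^g=\pm1-s,$$
with $p_1,p_2$ the points at infinity. Let $o$ be the member $s=0$. The function $\mathsf x^g+s+\mathsf y$ shows that $p_1-p_2$ is torsion, so $d\hat z_a=0$ along the family. Taking $X=(\mathsf x-\mathsf x_+)/(\mathsf x-\mathsf x_-)$, the right side of~\eqref{eq:zeta} is $(\mathsf x_-/\mathsf x_+)^h$. At $s=0$ this has modulus one and non-zero derivative. In particular $\xi_1=\xi_2=0$ at $o$.

Suppose that $v\cdot d\hat b+v'\cdot d\hat z_a+c_1d\zeta_1+c_2d\zeta_2=0$ at $o$. The last family gives $c_1+c_2=0$, and then $\mathcal H'$ gives $v'=0$. Moving $p_1$ alone gives $c_1=0$ by~\eqref{eq:zeta}. Hence $c_2=0$ and $v=0$.
\end{proof}

\subsection{The determinant along $\Delta_0$}
\begin{prop}\label{prop:gram}
There is $\varepsilon_1>0$ such that the following holds for $k=\lfloor\varepsilon_1t^{2/(2g+\rho)}\rfloor$ and all large $t\in\TT_\alpha$. The function $\det G$ is not identically zero, and on an open subset $\mathcal V$ of a fixed chart at $o$,
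$$S+\Omega_t=\frac{2k^2+1}{24k}[\Delta_0]+dd^c\phi,$$
where $\phi$ is continuous and plurisubharmonic and
\begin{equation}\label{eq:mass}
\int_{\mathcal V\cap\Delta_0}(dd^c\phi)^{2h+\rho}\wedge\omega_0^{g-\rho}\geq c\,t^{2g}/k .
\end{equation}
\end{prop}

\begin{proof}
We will choose a small $\varepsilon>0$ first and $\varepsilon_1$ afterwards. Until then, the constants are independent of both.

\emph{Step 1: leading terms.} Write $\mathbf r=(r,r')$ with $-k<r\leq k$ and $r'\in(\ZZ/2k)^h$, and put
$$F_{r,r'}(j)=\ee(rz_j^0)\,\theta_{r'}(z_j'+rb/2k;\tau').$$
The function $\ee(-r^2\tau_0/4k)\theta_{\mathbf r}(z_j)$ is holomorphic across $q=0$. Its value there is $F_{r,r'}(j)$ if $r<k$, and $F_{k,r'}(j)+F_{-k,r'}(j)$ if $r=k$. The mean of $r^2/4k$ is $(2k^2+1)/24k$, so
$$\varphi=\frac{2k^2+1}{24k}\log|q|^2+\varphi_0$$
with $e^{N\varphi_0}$ continuous. On $\Delta_0$ we have $e^{N\varphi_0}=\det(J\tilde GJ^*)$. Here $\tilde G$ is the Gram matrix formed from the $F_{r,r'}$ with $-k\leq r\leq k$ and the factors $w(B^{-1}j)e^{-kH'(z_j')}$. The constant matrix $J$ adds the block of rows $r=-k$ to the block $r=k$.

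\emph{Step 2: Poisson summation.} Fix a base point $o'\in\Delta_0$ near $o$. Completing the square gives
\begin{align*}
F_{r,r'}(j)={}&\ee\left(-ky_j\cdot(\tau'y_j+2\hat z_j)\right)\,\ee\left(-r^2y_b\cdot(\tau'y_b+2\hat b+2x_b)/4k\right)\\
&\times\ee(r\zeta_j+rx_j^0)\sum_{\mathbf n\equiv r'}f_r(\mathbf n+2ky_j+ry_b)\,\ee(\mathbf n\cdot x_j),
\end{align*}
where
$$f_r(\mathbf v)=g_r(\mathbf v/\sqrt k)\,\ee(r\mathbf v\cdot x_b/2k),\qquad g_r(\mathbf y)=\ee\left(\mathbf y^{\mathsf T}\tau'\mathbf y/4+\sqrt k\,\mathbf y\cdot(\hat z_j+r\hat b/2k)\right).$$
The first factor of $F_{r,r'}(j)$ changes $e^{-kH'(z_j')}$ into $e^{-kH'(\hat z_j)}$. The second is a holomorphic unit which is independent of $j$ and even in $r$. We drop it, since this changes $\varphi_0$ by a pluriharmonic function.

Index the double sum in $F_{r,r'}\overline{F_{s,s'}}$ by $\mathbf n$ and $\mathbf n-\mathbf m$, and apply Poisson summation in $\mathbf n$, with dual variable $\mathbf l\in\ZZ^h$. Put
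$$\chi=(r-s,\mathbf m,\mathbf l)\in\ZZ^{2g-1},\qquad \mathbf M=\frac{\mathbf m+(r-s)y_b}{\sqrt k},\qquad \mathbf L=\frac{\mathbf l-(r-s)x_b}{\sqrt k}.$$
The $(r,s)$ block of $\tilde G$ becomes
$$(2\sqrt k)^{-h}\sum_{\mathbf m,\mathbf l}U_{r,\chi}\sum_{j\in\Lambda}\ee(\chi\cdot\vartheta_j)\,\Psi(B^{-1}j).$$
Here $U_{r,\chi}$ is a constant matrix whose $(r',s')$ entry has modulus one if $r'-s'\equiv\mathbf m$ and vanishes otherwise. It is unitary, and $U_{r,0}$ is the identity. With $j=B\eta$,
$$\Psi(\eta)=w(\eta)\,e^{-kH'(\hat z_j)}\,\ee(r\zeta_j-s\bar\zeta_j)\int_{\RR^h}g_r(\mathbf y)\overline{g_s(\mathbf y-\mathbf M)}\,\ee(-\mathbf L\cdot\mathbf y/2)\,d\mathbf y .$$

Introduce the holomorphic variables
$$\mathbf u=(\tau',\mathbf u_b,\mathbf u_z,\mathbf u_\zeta),\qquad \mathbf u_b=\sqrt k\,\hat b,\quad \mathbf u_z=(t\hat z_a,\hat z_{a'}),\quad \mathbf u_\zeta=\sqrt k\,(t\zeta_a,\zeta_{a'}).$$
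Then $\Psi$ is a smooth function of $(\eta,\mathbf u,r/k,s/k,\mathbf M,\mathbf L)$ which does not otherwise depend on $k$, $t$ or $o'$. It has compact support in $\eta$. Together with all its derivatives, it decays rapidly in $(\mathbf M,\mathbf L)$, locally uniformly in the other variables.

Now apply Poisson summation in $j$, regarding $\chi\cdot\vartheta$ as a linear form on $V$. Up to a positive constant common to all blocks, the $(r,s)$ block is
$$\sum_{\mathbf m,\mathbf l}U_{r,\chi}\sum_{\nu\in\Lambda^\vee}\widehat\Psi\left(B^{\mathsf T}(\nu-\chi\cdot\vartheta)\right).$$
Write the resulting matrix as $D+E$, where $D$ consists of the terms with $\chi=0$ and $\nu=0$. Then $D$ is diagonal, and evaluating the Gaussian integral gives its entries:
\begin{equation}\label{eq:D}
\log D_r=-\tfrac12\log\det Y'+\frac{r^2}{4k^2}H'(\mathbf u_b)+\log\int w(\eta)e^{-4\pi r\xi_{B\eta}}d\eta .
\end{equation}
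For fixed $\chi$, the terms of $E$ lie on a single block diagonal, so their operator norm is the largest norm of a block. Hence, if $\mathbf u(o')$ lies in a fixed compact set, then $E$ and its first two derivatives in $\mathbf u$ have operator norm at most $CR(o')$ at $\mathbf u(o')$, where
$$R(o')=\sum_{\substack{(\chi,\nu)\neq0\\|\chi_1|\leq2k}}(1+|\mathbf M|+|\mathbf L|)^{-2g}\left(1+|B^{\mathsf T}(\nu-\chi\cdot\vartheta)|\right)^{-4}.$$

\emph{Step 3: the error is usually small.} Let $o'$ vary. At the base point we have
$$d\hat b=dx_b+\tau'dy_b,\qquad d\hat z_j=dx_j+\tau'dy_j,\qquad d\xi_j=\im d\zeta_j,$$
and $dx_j^0=\re d\zeta_j$ modulo $dx_j,dy_j$. By Lemma~\ref{lem:point}, the functions $x_b,y_b,\vartheta_a,\xi_a,\xi_{a'}$ are therefore part of a real coordinate system on $\Delta_0$ at $o$. In a small fixed coordinate box, let $\mathcal U$ be the set where
$$t\sqrt k\,|\xi_a|<\varepsilon,\qquad \sqrt k\,|\xi_{a'}|<\varepsilon .$$
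Its volume is at least $c\varepsilon^\rho t^{-1}k^{-\rho/2}$. For $o'\in\mathcal U$ we have $\mathbf u(o')=(\tau',0,0,O(\varepsilon))$.

Fix $\chi\neq0$, and vary only a coordinate of $\vartheta_a$ at which $\chi$ has an entry of largest absolute value. This leaves $\mathbf M$ and $\mathbf L$ fixed. Cut the range of this coordinate into intervals of length $\asymp1/|\chi|$. On each interval, $\chi\cdot\vartheta_a$ moves linearly through a distance $\asymp1$ from some value $\beta$, and $\chi\cdot\vartheta_{a'}$ stays within $O(1)$ of some $\beta'$. As $t\geq\sqrt k$, the mean of $\sum_\nu(1+|B^{\mathsf T}(\nu-\chi\cdot\vartheta)|)^{-4}$ on the interval is at most
$$C\frac{\sqrt k}{t}\sum_{\nu\in\Lambda^\vee}(1+|\nu(a)-\beta|)^{-2}\left(1+\frac{|\nu(a')-\beta'|}{\sqrt k}\right)^{-2}\leq C\frac{k^{\rho/2}}{t}.$$
Also $\sum_\chi(1+|\mathbf M|+|\mathbf L|)^{-2g}\leq Ck^g$. So the mean of $R$ on $\mathcal U$ is at most
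$$C\frac{k^{g+\rho/2}}t+\sum_{\nu\neq0}(1+|B^{\mathsf T}\nu|)^{-4}.$$
The first term is at most $C\varepsilon_1^{g+\rho/2}$. The length of the shortest vector of $B^{\mathsf T}\Lambda^\vee$ tends to infinity with $t$ if $\rho=1$. If $\rho=2$, it is at least $(2\varepsilon_1)^{-1/2}$ by the definition of $\TT_\alpha$. So, given $\varepsilon$, we can choose $\varepsilon_1$ such that for all large $t\in\TT_\alpha$ the open set $\mathcal U'=\mathcal U\cap\{R<\varepsilon\}$ has at least half the volume of $\mathcal U$.

\emph{Step 4: curvature.} Let $o'\in\mathcal U'$. The $D_r$ are bounded above and below, so for small $\varepsilon$ the matrix $J(D+E)J^*$ is invertible. Thus $\det G\not\equiv0$, and $\varphi_0$ is continuous on a neighbourhood $\mathcal V$ of $\mathcal U'$ in the chart. This gives the stated form of $S+\Omega_t$.

By Step 2, the difference between $\frac1N\log\det J(D+E)J^*$ and $\frac1N\log\det JDJ^*$ has second derivatives $O(\varepsilon)$ in $\mathbf u$. At a point $(\tau',0,0,0)$, the Levi form of~\eqref{eq:D} is at least $c(r/k)^2(|d\mathbf u_b|^2+|d\mathbf u_\zeta|^2)$, because $w$ is even and has positive definite covariance. Its third derivatives are bounded, and the block $r=k$ of $JDJ^*$ contributes $O(1/k)$. Averaging over $r$, we obtain on $\Delta_0$ at $o'$
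$$dd^c\varphi_0\geq c\left(|d\mathbf u_b|^2+|d\mathbf u_\zeta|^2\right)-C(\varepsilon+1/k)|d\mathbf u|^2 .$$
At the same point, $\Omega_t|_{\Delta_0}\geq c(|d\tau'|^2+|d\mathbf u_z|^2)$. We now fix $\varepsilon$ small enough, and then $\varepsilon_1$. For large $t$ we get
$$dd^c\phi|_{\Delta_0}\geq c|d\mathbf u|^2\geq c\left(k|d\hat b|^2+t^2|d\hat z_a|^2+kt^2|d\zeta_a|^2+k|d\zeta_{a'}|^2\right)\quad\text{on }\mathcal U'.$$
By Lemma~\ref{lem:point}, the integral in~\eqref{eq:mass} is at least
$$c\,k^{h+\rho}t^{2h+2}\operatorname{vol}(\mathcal U')\geq c\,t^{2g-1}k^{g-1+\rho/2}.$$
Since $k^{g+\rho/2}\asymp t$, this proves~\eqref{eq:mass}.
\end{proof}

\Lower*
\begin{proof}
By Proposition~\ref{prop:gram}, the current $S$ has generic Lelong number at least $k/12$ along $\Delta_0$. So $S-\frac k{12}[\Delta_0]$ is positive by Siu's theorem, and its class is pseudoeffective. For $\rho=1$ this class is $T_{ta}+\lambda/2-\frac k{12}\delta_0$, and we are done. For $\rho=2$ it has the extra summand $T_{a'}$. By Lemma~\ref{lem:big}, the class $C(T_a+\lambda)-T_{a'}$ is pseudoeffective for some $C$. Hence so is $(C+1)(T_{ta}+\lambda)-\frac k{12}\delta_0$.
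\end{proof}

\section{A Koecher principle}\label{sec:koecher}
We now show that effective divisors in our classes vanish along the boundary strata almost as much as the canonical metric demands.

Let $D$ be an effective divisor with local equation $\sum c_{\mathbf m}q^{\mathbf m}$ along the stratum of a stable graph $\Gamma$. Put
$$\ord_\ell(D)=\min\{\mathbf m\cdot\ell\mid c_{\mathbf m}\not\equiv0\},$$
and extend this linearly to $\RR$-divisors. It is independent of the chart, continuous in $\ell$, and compatible with contracting edges of length zero. Let $|\ell|=\ord_\ell(\Delta_0)$ be the total length of the edges that are not bridges.

\begin{prop}\label{prop:trop}
Let $g\geq3$ and $n\geq 1$, and let $a\in\RR^n$ have all $a_i\neq0$ and $\sum a_i\neq0$. There is a constant $C$ with the following property. Let $t>0$, let $\mu$ be the weight of $ta$, and let $D$ be an effective $\RR$-divisor of class $T_\mu+2\lambda$. Then $D'=D+\sum_Z\mu_Z^2\Delta_Z$ satisfies
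\begin{equation}\label{eq:trop}
\ord_\ell(D')\geq\En_\mu(\ell)-C|\ell|\qquad\text{for all }(\Gamma,\ell).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: a worst graph.} Contracting the bridges changes $\En_\mu$ and $\ord(D'-D)$ by the same amount, and does not increase $\ord(D)$. So the best constant in~\eqref{eq:trop} for this $D$ is
$$\varkappa=\max\left\{\En_\mu(\ell)-\ord_\ell(D')\ \big|\ \Gamma\text{ bridgeless},\ |\ell|=1\right\}.$$
We may assume $\varkappa>0$. Choose a maximiser $(\Gamma,\ell)$ with as few edges as possible, so that all $\ell_e>0$. Let $(\mu_e)$ be its minimising flow.

Choose a minimising exponent for each component of $D'$, and let $\mathbf m$ be their sum weighted by the multiplicities. For all $\ell'$ we have
$$\mathbf m\cdot\ell'\geq\ord_{\ell'}(D')\geq\En_\mu(\ell')-\varkappa|\ell'|,$$
with equality at $\ell$. Differentiating gives
\begin{equation}\label{eq:exp}
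m_e=\mu_e^2-\varkappa .
\end{equation}
In particular, each component has a unique minimising exponent.

The graph $\Gamma$ has at most two vertices. Indeed, the lengths $\ell'$ for which $(\mu_e)$ is minimising are cut out by $b_1(\Gamma)$ linear equations, and by~\eqref{eq:exp} all of them give maximisers. With three or more vertices they would form a cone of dimension at least two. This cone would contain a non-zero point with some $\ell_e'=0$, contrary to the choice of $\Gamma$.

\emph{Step 2: restriction to a vertex.} The coefficient of a unique minimising exponent is a well-defined non-zero section of a line bundle on $\prod_v\Mbar{g_v}{n_v}$. The class of $D'$ is $P_\mu+2\lambda$, and the conormal line of an edge has class the sum of the two $\psi$-classes at the node.

Fix a vertex $v$, and take a general point of the other factor if there is one. Let $m\geq2$ be the number of half-edges $f$ at $v$, not counting legs, and let $\nu$ be the weight at $v$ given by the flow. By~\eqref{eq:exp}, the leading coefficients define an effective $\RR$-divisor $D_v$ on $\Mbar{g_v}{n_v}$ of class
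$$P_\nu+2\lambda-\varkappa\sum_f\psi_f .$$

Let $\Delta_Z$ be a separating boundary divisor of $\Mbar{g_v}{n_v}$, with $m_Z$ of the $m$ half-edges on one side. It corresponds to splitting $v$ by a new edge, which is a bridge if $m_Z\in\{0,m\}$. Give this edge a small length $s$. Then $\ord(D')$ increases by $s\mult_Z(D_v)$, and the energy increases by $s\nu_Z^2+O(s^2)$. Since~\eqref{eq:trop} holds with constant $\varkappa$, with equality at $s=0$, we get
$$\mult_Z(D_v)\geq\begin{cases}\nu_Z^2&\text{if }m_Z\in\{0,m\},\\ \nu_Z^2-\varkappa&\text{otherwise.}\end{cases}$$
It follows that
\begin{equation}\label{eq:vertex}
T_\nu+2\lambda-\varkappa Q\ \text{ is effective, where }\ Q=\sum_f\psi_f-\sum_{0<m_Z<m}\delta_Z .
\end{equation}
By~\eqref{eq:T},
\begin{equation}\label{eq:Q}
(m-1)Q=\sum_{f<f'}T_{p_f-p_{f'}}+\sum_{0<m_Z<m}(m_Z-1)(m-m_Z-1)\,\delta_Z .
\end{equation}

\emph{Step 3: the choice of vertex.} The numbers $2g_v-2+m$ at the one or two vertices add up to $2g-2\geq4$. Choose $v$ for which this number is largest, and in case of a tie choose one carrying a leg. Then either $g_v=0$ and $m\geq4$, or $g_v\geq1$ and $g_v+n_v\geq4$.

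In the first case $T_\nu=\lambda=0$, while $Q$ is effective and non-zero by~\eqref{eq:Q}. This contradicts~\eqref{eq:vertex}.

In the second case, write $\nu$ as a multiple of a unit vector $\hat\nu\in W_{g_v,n_v}$, and intersect~\eqref{eq:vertex} with the nef curve $B_{\hat\nu}$ of Lemma~\ref{lem:curves}. This gives
$$\varkappa\sum_{f<f'}B_{\hat\nu}\cdot T_{p_f-p_{f'}}\leq2(m-1)B_{\hat\nu}\cdot\lambda\leq C.$$
It remains to bound the sum from below. It is a continuous function of $\hat\nu$. If $m\geq3$, the $p_f-p_{f'}$ span at least a plane, so the sum is positive on the whole unit sphere by Lemma~\ref{lem:curves}.

If $m=2$, note that $\nu/t$ lies in a fixed compact set of weights, on which the coefficients of $K_C$ and of the legs are prescribed by $a$. This set does not meet the line spanned by $p_f-p_{f'}$ in $W_{g_v,n_v}$. For if $v$ has a leg, its coefficient is $(2g-2)a_i\neq0$. If it has none, then $g_v\geq2$ and the coefficient of $K_C$ is $-\sum a_i\neq0$. So Lemma~\ref{lem:curves} again bounds the sum from below.

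As there are finitely many graphs, $\varkappa$ is bounded independently of $t$ and $D$.
\end{proof}

We return to the notation of \S\ref{sec:det}.

\begin{prop}\label{prop:koecher}
Let $g\geq2$ and let $\alpha$ be admissible. There is a constant $C$ such that for all $t\geq1$ and $K\geq0$,
$$T_{ta}+\lambda-K\delta_0\in\Eff(\Mbar{g}{2})\quad\Longrightarrow\quad K[\Delta_0]\preceq C\Omega_t .$$
\end{prop}
\begin{proof}
If $\alpha=0$, the classes are pulled back from $\Mbar{g}{1}$, so we argue there and pull back the conclusion. In all cases $T_{2ta}+2\lambda-K\delta_0$ is big by Lemma~\ref{lem:big}.

Suppose $g\geq3$. Choose an effective $\RR$-divisor $D\geq K\Delta_0$ of class $T_{2ta}+2\lambda$, and apply Proposition~\ref{prop:trop}. On a chart, any holomorphic function is a finite combination, with holomorphic coefficients, of monomials $q^{\mathbf m}$ that occur in it. So a local equation $f$ of $D'+C\Delta_0$ satisfies
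$$\log|f|^2\leq-\ord_\ell(D'+C\Delta_0)+O(1)\leq-\En_{2ta}(\ell)+O(1),\qquad \ell_e=-\log|q_e|^2 .$$
Give $P_{2ta}$ its canonical metric, and give $\lambda$ and $\delta_0$ fixed smooth metrics. By Proposition~\ref{prop:asym}, the function $u=\log\|f\|^2$ is bounded above. The Poincar\'e--Lelong formula gives $\omega_{2ta}+C\omega_0+dd^cu\geq[D]\geq K[\Delta_0]$, as required.

For $g=2$ we use the classical Koecher principle: a holomorphic Siegel modular form of degree two is bounded wherever $Y$ is bounded below~\cite{Freitag}. Bigness is an open condition. So we can replace $2ta$ by a rational vector $a''$ with non-zero entries and $|a''-2ta|\leq1$, and find an effective $\QQ$-divisor $D\geq K\Delta_0$ of class $T_{a''}+2\lambda$. Let $j\in\ZZ^2$ be a non-zero multiple of $a''$. On compact type, a multiple of $D$ is the divisor of a section $f$ of $\sigma_j^*(L^r\otimes\lambda^{s})$ for some $r,s>0$.

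The map $\sigma_j$ from the compact type locus to the universal abelian surface is proper, surjective and generically finite. So the coefficients $c_i$ of the characteristic polynomial of $f$ are holomorphic sections of $(L^r\otimes\lambda^s)^i$. Expand $c_i$ in theta functions of level $2ir$. The coefficients are modular forms of half-integral weight for a congruence subgroup, so they are bounded on every chart. Hence $|c_i|^2e^{-irH}$ is bounded on every chart for all $i$, and therefore so is $|f|^2e^{-rH}$. We conclude as before, using $\omega_{a''}\leq C\Omega_t$.
\end{proof}

\section{Non-semialgebraicity}
We combine the two previous sections by means of the monotonicity theorem of Darvas, Di Nezza and Lu~\cite[Theorem 1.1]{DDL}. It states that on a compact K\"ahler manifold of dimension $d$, the total mass of a non-pluripolar product of $d$ closed positive $(1,1)$-currents does not increase when each is replaced by a more singular positive current in the same class. It applies on $\Mbar{g}{2}$ after pulling back to a smooth projective generically finite cover.

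\Upper*
\begin{proof}
Take $k$, $S$, $\mathcal V$ and $\phi$ from Proposition~\ref{prop:gram}. Put $p=2h+\rho$, so that $1+p+(g-\rho)=\dim\Mbar{g}{2}$. Suppose that $T_{ta}+\lambda-K\delta_0$ is pseudoeffective, with $K\geq0$. By Proposition~\ref{prop:koecher} and Lemma~\ref{lem:S}, there are a fixed multiple $\Omega=C\Omega_t$ and functions $u,v$, bounded above, with
$$\Omega+dd^cu\geq K[\Delta_0],\qquad \Omega+dd^cv\geq S+\Omega_t .$$

The currents $S_m=\Omega+dd^c\max(u,-m)$ are positive, and they have locally bounded potentials on $\mathcal V$. There $\Omega+dd^cv\geq dd^c\phi$. The monotonicity theorem, applied to $S_m$, $p$ copies of $\Omega+dd^cv$ and $g-\rho$ copies of $\omega_0$, therefore gives
$$\int_{\mathcal V}S_m\wedge(dd^c\phi)^p\wedge\omega_0^{g-\rho}\leq C\int_{\M{g}{2}}\Omega_t^{p+1}\wedge\omega_0^{g-\rho}.$$
The right side is a polynomial in $t^2$. Its coefficients are finite, being non-pluripolar masses, and its degree is at most $g$ because $\omega_a^{g+1}=0$ on $\M{g}{2}$. So it is at most $Ct^{2g}$.

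As $m\to\infty$, the $S_m$ converge weakly to $\Omega+dd^cu$. Since $\phi$ is continuous, their products with $(dd^c\phi)^p$ converge weakly as well~\cite[Chapter III, Corollary 3.6]{Demailly}. Hence
$$K\int_{\mathcal V\cap\Delta_0}(dd^c\phi)^p\wedge\omega_0^{g-\rho}\leq Ct^{2g}.$$
By~\eqref{eq:mass} we obtain $K\leq Ck\leq Ct^{2/(2g+\rho)}$.
\end{proof}

We can now deduce the main result.

\Main*
\begin{proof}
Let $\pi:\Mbar{g}{n}\to\Mbar{g}{2}$ forget all but two points. As $\pi$ is surjective, a class is pseudoeffective if and only if its pullback is. The sets $\TT_\alpha$ are unbounded. So by Theorems~\ref{thm:lower} and~\ref{thm:upper}, a real number $\alpha>1$ is rational if and only if
$$\exists c>0\ \ \forall t>1/c\ \ \exists K:\qquad K^{2g+1}\geq ct^2\quad\text{and}\quad\pi^*\left(t^2T_{(1,\alpha)}+\lambda-K\delta_0\right)\in\Eff(\Mbar{g}{n}).$$
The class in this formula depends polynomially on $(\alpha,t,K)$. If the cone were semialgebraic, the Tarski--Seidenberg theorem would make $\QQ\cap(1,\infty)$ a finite union of points and intervals, which is false. The same contradiction arises in any o-minimal expansion of the real field. Finally, the dual of a definable cone is definable, so the conclusions also hold for $\Nef(\Mbar{g}{n})$.
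\end{proof}

\end{document}
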